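\documentclass[twocolumn,aps,pre,nofootinbib]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\MSD}{\mathrm{MSD}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Rigorous bounds on the dynamical critical behavior of the two-dimensional three-state Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study analytically the equilibrium heat-bath dynamics of the critical three-state Potts model on the square lattice. Simulations [arXiv:2407.08198] have suggested that the mean-squared deviation (MSD) of the magnetization has two crossovers, at times $L^{z_1}$ and $L^{z_2}$, with $z_1=0.50(5)$ and $z_2=2.17(1)$. We bound the MSD from both sides, uniformly in time and in the size $L$. The bounds prove that an anomalous regime exists, that $z_1=0$, and that $z_2\ge2$, for the bulk as well as the line magnetization. We then show that a directed single spin-flip dynamics, in which each spin sees only two neighbors, preserves the Potts distribution at the critical temperature. This yields an explicit upper limit on critical slowing down under heat-bath dynamics, where only polynomial bounds of unspecified degree were known. An $\ell\times\ell$ window of the infinite system, with its exterior summed out, has a relaxation time between $c\ell^2$ and $C\ell^4$. On the periodic lattice, the second crossover exponent of a diagonal line lies between $2$ and $4$. The bound $4$ is not established for the slowest mode of the periodic lattice.
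\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Universality sorts continuous phase transitions into a small number of classes, each with its own critical exponents~\cite{fisher74}. In two dimensions the static exponents of the simplest classes are known exactly. The ratio $\gamma/\nu$, for example, is $7/4$ for the Ising model and $26/15$ for the three-state Potts model~\cite{wu82}.

Much less is known about dynamics~\cite{hohenberg77}. At criticality the relaxation time of a system of linear size $L$ is expected to grow as $L^z$, and no exact value of $z$ is available for either model. The standard numerical estimate for the Ising model with single spin flips is $z=2.1665(12)$~\cite{nightingale96}.

Following related work on the Ising model~\cite{liu23}, Vatansever, Barkema, and Fytas~\cite{vatansever24} simulated the mean-squared deviation (MSD) of the Potts magnetization. They reported ordinary diffusion up to $\tau_1\sim L^{z_1}$, anomalous diffusion with exponent $\alpha$ up to $\tau_2\sim L^{z_2}$, and saturation afterwards. Their estimates are $z_1=0.50(5)$, $\alpha=0.74(4)$, and $z_2=2.17(1)$. For the magnetization of one line they found $z_1^{(l)}=0$, which they left unexplained. An earlier Ising study had placed the onset of anomalous diffusion at times of order one~\cite{zhong18}.

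Rigorous results mostly concern the spectral gap. Lubetzky and Sly~\cite{lubetzky12} proved that the critical Ising relaxation time is at most polynomial in $L$. Gheissari and Lubetzky~\cite{gheissari18} did the same for the three-state Potts model, with a degree that depends on crossing probabilities and is left unspecified. In the opposite direction, Masaoka, Soejima, and Watanabe obtained $z\ge2$ for local reversible dynamics of critical systems~\cite{masaoka24,masaoka25}. Bounds on the gap do not locate the first crossover, and to our knowledge no explicit upper bound on $z$ has been proved for the Potts model.

In the present paper we address both points. Theorem~\ref{thm:bulk} confines the MSD between two power laws and gives $z_1=0$, which corrects the estimate of Ref.~\cite{vatansever24}. Theorem~\ref{thm:window}, our main result, gives $2\le z\le4$ for a window of the infinite system. Theorem~\ref{thm:line} treats line magnetizations on the periodic lattice. The exponent $4$ comes from an auxiliary dynamics that violates detailed balance, preserves the critical Potts distribution, and carries information ballistically.

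The paper has the following structure. Section~\ref{sec:model} defines the dynamics and lists the equilibrium facts that we use. Section~\ref{sec:results} contains the three theorems and their proofs. Section~\ref{sec:summary} compares them with the simulations and states what remains open.

\section{Model and Equilibrium Input}
\label{sec:model}

We consider spins $\sigma_x\in\{1,\dots,q\}$ on the periodic $L\times L$ lattice, with $L\ge4$ even. Their distribution is
\begin{equation}
\mu(\sigma)\propto\prod_{\langle xy\rangle}\left(1+v\,\delta_{\sigma_x,\sigma_y}\right),\qquad v=e^{J/T}-1 .
\end{equation}
We work at the critical point $v=\sqrt q$. Our interest is in $q=3$, but all proofs apply to $q=2$ as well. Positive constants independent of sizes and times are written $c$ and $C$, and may change from line to line. We use $\langle f,g\rangle=\langle fg\rangle$ and $\|f\|^2=\langle f^2\rangle$, and write $\langle f|S\rangle$ for the average of $f$ given the spins in $S$.

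Let $m_x$ be the first component of the vector spin of Ref.~\cite{vatansever24}, which for $q=3$ takes the values $1,-\frac12,-\frac12$. The bulk magnetization is $M=\sum_xm_x$. By symmetry, keeping one component changes the MSD only by a constant factor.

Let $P_Af=\langle f|A^c\rangle$ and $Q_A=1-P_A$. These are orthogonal projections, and $P_AP_B=P_{A\cup B}$ if $A$ and $B$ are disjoint and nonadjacent. Heat-bath dynamics, with each spin updated at rate one, has the generator $-\mathcal G$ and the Dirichlet form $\cE$ given by
\begin{equation}
\mathcal G=\sum_xQ_x,\qquad \cE(f)=\sum_x\|Q_xf\|^2 .
\end{equation}
In equilibrium $\MSD_f(t)=2\langle f,(1-e^{-t\mathcal G})f\rangle$. We estimate it through
\begin{equation}
K_t(f)=\min_g\left\{\|f-g\|^2+t\,\cE(g)\right\}.
\end{equation}
Diagonalizing $\mathcal G$ gives $K_t(f)=\langle f,t\mathcal G(1+t\mathcal G)^{-1}f\rangle$. Since $1-e^{-y}$ lies between $y/(1+y)$ and $2y/(1+y)$,
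\begin{equation}
2K_t(f)\le\MSD_f(t)\le4K_t(f).
\label{eq:K}
\end{equation}
Performing $L^2$ discrete updates per unit time changes only the constants. The same holds for any other reversible single spin-flip rule with rates bounded above and below, such as Metropolis, because its Dirichlet form is comparable to $\cE$.

Our equilibrium input comes from the random-cluster representation~\cite{edwards88}. Bonds between equal spins are opened independently with probability $p=v/(1+v)$. Given the bonds, the clusters carry independent uniform colors. If $\phi$ is the law of the bonds, then $\langle m_xm_y\rangle=\phi(x\leftrightarrow y)/(q-1)$. Let $\pi(r)$ be the infinite-volume probability that the origin is connected to distance $r$, with $\pi(0)=1$. We use the following crossing theorem and two of its standard consequences~\cite{dst17,dmt21,dm22}.

(i) A rectangle of bounded aspect ratio has an open crossing between two given opposite sides with probability at least $c$, for every boundary condition. The same holds for a dual crossing.

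(ii) An open path crosses an annulus with radii $r<R$ with probability at most $C(r/R)^a$, for some $0<a<1$ and every boundary condition. The infinite-volume Gibbs state is unique.

(iii) We have $\phi(x\leftrightarrow y)\le C\pi(|x-y|)^2$. If $x$ and $y$ lie in the central half of a square box $B$ of side at most $L/4$, then $\phi(x\leftrightarrow y,\ x\not\leftrightarrow B^c)\ge c\,\pi(|x-y|)^2$.

The bounds are expressed through the truncated susceptibilities
\begin{equation}
\chi(r)=\sum_{1\le j\le r}j\,\pi(j)^2,\qquad\chi_l(r)=\sum_{1\le j\le r}\pi(j)^2 .
\end{equation}
Since $\pi$ decreases, doubling $r$ changes each by a bounded factor. For $q=3$,
\begin{equation}
\chi(r)=r^{26/15+o(1)},\qquad\chi_l(r)=r^{11/15+o(1)} .
\label{eq:static}
\end{equation}
These are the accepted exponents~\cite{wu82}. They follow from $\pi(r)=r^{-2/15+o(1)}$, which has been derived in recent preprints; see Eq.~(7) of Ref.~\cite{pei26} and the references there. Our theorems do not use Eq.~\eqref{eq:static}. It serves only to translate them into exponents.

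We also need the following form of a coupling used in Refs.~\cite{lubetzky12,gheissari18}.

\begin{lemma}
\label{lem:mix}
Fix the spins on a set $\Gamma$, possibly empty. Let $f$ and $f'$ depend on disjoint sets $S$ and $S'$ outside $\Gamma$. Let $\delta$ be the probability, with all of $\Gamma\cup S$ wired together, that an open path avoiding $\Gamma$ joins $S$ to $S'$. Then, in the conditioned measure,
\begin{equation}
|\Cov(f,f')|\le2\left(\delta\,\Var f\,\Var f'\right)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Prescribe the spins on $S$ in two ways. In each case the bonds follow the wired measure, conditioned on the decreasing event that no open path joins fixed spins of different colors. By the FKG inequality we can reveal bonds one at a time so that a wired sample dominates both conditioned samples.

Reveal in this way all bonds touching the cluster of $S$ in the wired sample, without passing through $\Gamma$. The bonds from this cluster to the remaining free sites are closed in all three samples. The spins on those sites therefore have the same law under both prescriptions. Hence the two laws on $S'$ differ by at most $\delta$ in total variation. The stated bound is Ibragimov's covariance inequality~\cite{ibragimov62} under exactly this condition.
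\end{proof}

\section{Results and Analysis}
\label{sec:results}

\subsection{Bulk magnetization}
\label{sec:bulk}

By Ref.~\cite{gheissari18} for $q=3$, and Ref.~\cite{lubetzky12} for $q=2$, there is a finite $z_*$ such that an $r\times r$ box $B$ with arbitrary frozen boundary spins has relaxation time at most $Cr^{z_*}$. Equivalently, for all $g$,
\begin{equation}
\|Q_Bg\|^2\le Cr^{z_*}\sum_{x\in B}\|Q_xg\|^2 .
\label{eq:GL}
\end{equation}

\begin{theorem}
\label{thm:bulk}
Put $r_-=\min(t^{1/z_*},L)$ and $r_+=\min(t^{1/2},L)$. For all $L$ and all $t\ge1$,
\begin{equation}
c\,L^2\chi(r_-)\le\MSD_M(t)\le C\,L^2\chi(r_+).
\label{eq:bulk}
\end{equation}
\end{theorem}

The upper bound rests on the fact that an observable is slow if it can be inferred from either of two distant regions. The next lemma makes this precise. It adapts the polynomial method of Gosset and Huang~\cite{gosset16}, which also underlies Refs.~\cite{masaoka24,masaoka25}. Equation~\eqref{eq:DL} is the detectability lemma in the form of Ref.~\cite{anshu16}.

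\begin{lemma}
\label{lem:smooth}
Let $g_1$ and $g_2$ depend on sets $S_1$ and $S_2$ at lattice distance at least $r\ge6$. There is a function $g$ of the spins within distance $r$ of $S_1$ such that $\langle g\rangle=\langle g_1\rangle$, $\langle g,g_2\rangle=\langle g_1,g_2\rangle$, and
\begin{equation}
\|g-g_1\|^2+r^2\cE(g)\le C\|g_1-g_2\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $P_e$ and $P_o$ resample the even and odd sublattices. The operator $D=P_eP_oP_e$ is self-adjoint, with $0\le D\le1$.

Suppose $h$ depends on a set $S$ disjoint from $S_2$, and let $S_e$ be the even part of $S$. Then $P_eh=P_{S_e}h$ depends only on spins within distance one of $S$. Moreover $\langle P_eh,g_2\rangle=\langle h,P_{S_e}g_2\rangle=\langle h,g_2\rangle$. The same holds for $P_o$. Iteration gives
\begin{equation}
\langle D^kg_1,g_2\rangle=\langle g_1,g_2\rangle\qquad(3k\le r).
\label{eq:cone}
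\end{equation}

Put $n=\lfloor r/3\rfloor\ge2$, and define a polynomial of degree $n-1$ by the Fej\'er kernel,
\begin{equation}
F(\cos\theta)=\frac{\sin^2(n\theta/2)}{n^2\sin^2(\theta/2)}
=\frac1{n^2}\sum_{j,k=1}^n\cos[(j-k)\theta].
\end{equation}
It satisfies $F(1)=1$ and, for $0\le y\le1$,
\begin{equation}
0\le F(y)\le\left[1+cn^2(1-y)\right]^{-1}.
\label{eq:fejer}
\end{equation}
To check this, use the first expression when $n^2(1-y)\ge4$. Otherwise $n\theta<5$, and the second expression gives $1-F\ge cn^2\theta^2$.

Take $g=DF(D)g_1$. Its support and its mean are as claimed, and Eq.~\eqref{eq:cone} gives $\langle g,g_2\rangle=\langle g_1,g_2\rangle$. The operator $R=1-DF(D)$ thus obeys $0\le R\le1$ and $\langle Rg_1,g_2\rangle=0$. Therefore
\begin{align}
\|g-g_1\|^2&\le\langle g_1,Rg_1\rangle\le\langle g_1-g_2,R(g_1-g_2)\rangle\nonumber\\
&\le\|g_1-g_2\|^2 .
\label{eq:R}
\end{align}

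It remains to bound $\cE(g)$. Write $h=F(D)g_1$ and $h_0=P_oP_eh$. List the even sites as $y_1,y_2,\dots$ and put $h_i=P_{y_i}h_{i-1}$, so that the last $h_i$ is $g$. For even $x$ we have $Q_xg=0$. For odd $x$ we have $Q_xh_0=0$. The norm $\|Q_xh_i\|$ can increase only when $y_i$ is one of the four neighbors of $x$, and then by at most $\|h_i-h_{i-1}\|$. The Cauchy--Schwarz inequality gives
\begin{equation}
\cE(g)\le16\sum_i\|h_i-h_{i-1}\|^2=16\left(\|h_0\|^2-\|g\|^2\right).
\label{eq:DL}
\end{equation}
The last bracket equals $\langle g_1,D(1-D)F(D)^2g_1\rangle$. By Eq.~\eqref{eq:fejer}, $y(1-y)F(y)^2\le Cn^{-2}[1-yF(y)]$. Hence $\cE(g)\le Cr^{-2}\langle g_1,Rg_1\rangle$, and Eq.~\eqref{eq:R} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
We begin with the upper bound. Let $r=\max(6,\lceil t^{1/2}\rceil)$. If $r>L/8$, it suffices to note that $\MSD_M\le2\|M\|^2\le CL^2\chi(L)$ by (iii). Otherwise choose an even number of rows, with consecutive spacings between $r$ and $2r$. Assign them alternately to two sets $\Gamma_1$ and $\Gamma_2$, and put $g_i=\langle M|\Gamma_i\rangle$.

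Given the spins on $\Gamma_i$, the strips between its rows are independent. Cut each strip into blocks $B$ of length between $r$ and $2r$, with magnetizations $M_B$. By (i), each block contains a dual crossing of the strip with probability at least $c$, whatever the other bonds are. Lemma~\ref{lem:mix} then bounds the conditional correlation coefficient of two blocks $k$ places apart by $Ce^{-ck}$, uniformly in the frozen spins. Summing over pairs of blocks gives
\begin{align}
\|M-g_i\|^2&\le C\sum_B\left\langle\Var(M_B|\Gamma_i)\right\rangle\nonumber\\
&\le C\sum_B\|M_B\|^2\le CL^2\chi(r),
\label{eq:strips}
\end{align}
where the last step uses (iii). The function $g$ of Lemma~\ref{lem:smooth} now satisfies $\|M-g\|^2+r^2\cE(g)\le CL^2\chi(r)$. Since $t\le r^2$, Eq.~\eqref{eq:K} gives the upper bound.

For the lower bound, let $r$ be the largest odd integer not exceeding $\min(t^{1/z_*},L/4)$. Choose at least $c(L/r)^2$ disjoint, nonadjacent boxes $B$ of side $r$, and put $W=\sum_BQ_BM$. The function $Q_BM=Q_BM_B$ depends only on $B$ and its neighboring sites. It is therefore annihilated by the projections $Q_{B'}$ of the other boxes. Thus the terms of $W$ are orthogonal, and $\langle M,W\rangle=\|W\|^2$. For any $g$, Eq.~\eqref{eq:GL} gives
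\begin{align}
\|W\|^2&=\langle M-g,W\rangle+\sum_B\langle Q_Bg,Q_BM\rangle\nonumber\\
&\le\|W\|\left(\|M-g\|+C\sqrt{t\,\cE(g)}\right).
\end{align}
Hence $K_t(M)\ge c\sum_B\|Q_BM\|^2$.

Now $\|Q_BM\|^2$ is the mean variance of $M$ given the spins outside $B$. Conditioning also on the bonds can only lower it. The clusters contained in $B$ then have independent colors, so (iii) yields
\begin{equation}
\|Q_BM\|^2\ge c\sum_{x,y\in B}\phi(x\leftrightarrow y,\ x\not\leftrightarrow B^c)\ge c\,r^2\chi(r).
\label{eq:box}
\end{equation}
Summing over the boxes completes the proof.
\end{proof}

The theorem settles the first crossover. The ratio $\MSD_M(t)/(L^2t)$ starts from the value $2\cE(M)/L^2$, which lies between two positive constants. By Eq.~\eqref{eq:bulk} and (ii),
\begin{equation}
\frac{\MSD_M(t)}{L^2t}\le Ct^{-a}\qquad\text{for every }L .
\label{eq:first}
\end{equation}
The ratio therefore drops below any given fraction of its initial value within a time that does not grow with $L$. This means that $z_1=0$.

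Inserting Eq.~\eqref{eq:static}, we find for $1\ll t\le L^2$ that
\begin{equation}
t^{26/(15z_*)+o(1)}\le\MSD_M(t)/L^2\le t^{13/15+o(1)} .
\end{equation}
The intermediate regime is thus subdiffusive, with $0<\alpha\le13/15$. The MSD cannot reach a fixed fraction of its plateau $L^{2+26/15+o(1)}$ before a time $L^{2-o(1)}$. Hence $z_2\ge2$ holds for the magnetization itself, which does not follow from a bound on the gap.

\subsection{An explicit bound for the Ising and Potts models}
\label{sec:window}

Let $\Lambda$ be an $\ell\times\ell$ window of the infinite lattice, and let $\mu_\Lambda$ be the law of its spins in the critical Gibbs state. Consider heat-bath dynamics for $\mu_\Lambda$. Interior spins are updated by the usual nearest-neighbor rule. Spins on the edge are drawn from their conditional law given the rest of the window, which accounts exactly for the summed-out exterior. Let $\tau(\ell)$ be the inverse spectral gap of this dynamics.

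\begin{theorem}
\label{thm:window}
For all $\ell$,
\begin{equation}
c\,\ell^2\le\tau(\ell)\le C\,\ell^4 .
\end{equation}
Moreover, on the infinite lattice and on every periodic lattice with $L\ge C\ell$, each function $f$ of the spins in an $\ell\times\ell$ window obeys
\begin{equation}
\Var f\le C\,\ell^4\,\cE(f).
\label{eq:poincare}
\end{equation}
\end{theorem}

In particular, every normalized autocorrelation function of the window dynamics is at most $\exp(-ct/\ell^4)$. This includes those of the bulk and line magnetizations.

The proof uses a second dynamics on the periodic lattice. For a site $x$, let $N$ and $E$ be its northern and eastern neighbors, and put
\begin{equation}
w_x(k)=(1+v\,\delta_{k,\sigma_N})(1+v\,\delta_{k,\sigma_E}).
\end{equation}
In the \emph{directed dynamics}, the spin at $x$ changes to the color $k$ at rate $w_x(k)/w_x(\sigma_x)$. For $q=2$ this is the directed Ising model of K\"unsch~\cite{kunsch84} and of Godr\`eche and Bray~\cite{godreche09}, which preserves the Gibbs distribution at every temperature. Irreversible dynamics with Gibbs stationary states are also known for the six-vertex model~\cite{borodin15,nicoletti22}. We have not seen the following Potts version stated before.

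\begin{lemma}
\label{lem:stat}
If $v^2=q$, the directed dynamics preserves $\mu$.
\end{lemma}

\begin{proof}
Define $\tilde w_x$ in the same way as $w_x$, using the southern and western neighbors. Changing $\sigma_x$ to $k$ multiplies $\mu(\sigma)$ by $w_x(k)\tilde w_x(k)/[w_x(\sigma_x)\tilde w_x(\sigma_x)]$. The probability current from the changed configuration into $\sigma$ is therefore $\mu(\sigma)\tilde w_x(k)/\tilde w_x(\sigma_x)$. Stationarity amounts to
\begin{equation}
\sum_x\sum_k\frac{w_x(k)}{w_x(\sigma_x)}=\sum_x\sum_k\frac{\tilde w_x(k)}{\tilde w_x(\sigma_x)}
\label{eq:balance}
\end{equation}
for every $\sigma$. The terms $k=\sigma_x$ contribute equally to both sides.

Abbreviate $\delta_{\sigma_x,\sigma_y}$ by $\delta_{xy}$. The inner sum on the left is
\begin{align}
&(q+2v+v^2\delta_{NE})(1-p\,\delta_{xN})(1-p\,\delta_{xE})\nonumber\\
&\quad=(q+2v)(1-p\,\delta_{xN}-p\,\delta_{xE})+v^2\delta_{NE}\nonumber\\
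&\qquad+p^2(q-v^2)\,\delta_{xN}\delta_{xE}.
\end{align}
Here we used that any product of two of the three deltas equals $\delta_{xN}\delta_{xE}$, and that $(q+2v+v^2)p^2-2v^2p=p^2(q-v^2)$.

The three-spin term vanishes at $v^2=q$. In the sum over $x$, each bond then appears once, and so does each northwest--southeast diagonal pair. The right side of Eq.~\eqref{eq:balance} contains the same bonds and pairs with the same coefficients.
\end{proof}

Let $\mathcal L=\sum_x\mathcal L_x$ be the generator of the directed dynamics, and let $U_s=e^{s\mathcal L}$. By Lemma~\ref{lem:stat}, $\|U_sg\|\le\|g\|$. We have $\mathcal L_x=\mathcal L_xQ_x$, the rates are bounded, and single-site conditional probabilities are bounded below. Hence $\|\mathcal L_xg\|\le C\|Q_xg\|$. If $g$ depends on $n_g$ spins, it follows that
\begin{equation}
\|U_sg-g\|\le s\|\mathcal Lg\|\le Cs\sqrt{n_g\,\cE(g)} .
\label{eq:sector}
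\end{equation}
An observable that is very slow under heat-bath dynamics is therefore nearly unchanged by the directed dynamics. The use of a fast irreversible chain to bound the gap of a reversible one is familiar from the theory of lifted chains~\cite{chen99}.

We next show that the directed dynamics moves every observable at a nonzero speed. We do so by tracing updates backwards in time, as in Ref.~\cite{lubetzky16}.

\begin{lemma}
\label{lem:sweep}
There are constants $\kappa>0$ and $0<b_-<b_+$ with the following property. For a set $S$ and a time $s$, let $S^+$ be the set of sites reached from $S$ by between $b_-s$ and $b_+s$ steps north or east. If $f$ depends only on $S$, then
\begin{equation}
\|f-\langle f|S^+\rangle\|\le\|f-U_sf\|+\epsilon\|f\|,
\label{eq:sweep}
\end{equation}
where $\epsilon^2=2|S|e^{-\kappa s/2}$.
\end{lemma}

\begin{proof}
All rates lie between $u^{-2}$ and $u^2$, with $u=1+v$. We realize them with two Poisson clocks per site. At rate $\kappa=qu^{-2}$ the spin is \emph{reset} to a uniformly random color. At rate $\lambda=qu^2$ a uniformly random color $k$ is \emph{proposed}, and it is accepted with probability $[w_x(k)/w_x(\sigma_x)-u^{-2}]/u^2$. A reset reads no spin. A proposal reads only $x$, $N$, and $E$.

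Follow paths backwards in time from a site at time $s$. At a proposal, a path may stay or step north or east. At a reset it dies. The spin at time $s$ is determined by the update variables and by the initial spins at the ends of the paths that survive to time zero. The expected number of surviving paths with exactly $n$ steps is
\begin{equation}
e^{-\kappa s}\,(2\lambda s)^n/n!\,.
\end{equation}
Put $y=\kappa/(8\lambda)<1$, $b_-=\kappa/[4\ln(1/y)]$, and $b_+=2e\lambda$. The sum over $n<b_-s$ is at most
\begin{equation}
e^{-\kappa s}\,y^{-b_-s}\,e^{2\lambda ys}=e^{-\kappa s/2}.
\end{equation}
The sum over $n>b_+s$ is at most $e^{-\kappa s}e^{-b_+s}e^{2e\lambda s}=e^{-\kappa s}$.

All surviving paths from $S$ thus end in $S^+$, except on an event of probability at most $\epsilon^2$ that is independent of the initial configuration. Split $U_sf=h+h'$, where $h'$ is the contribution of this event. Then $h$ depends only on $S^+$. The Cauchy--Schwarz inequality and stationarity give $\|h'\|\le\epsilon\|f\|$. Among functions of $S^+$, the one closest to $f$ is $\langle f|S^+\rangle$, and Eq.~\eqref{eq:sweep} follows.
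\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $f$ depend on $\Lambda$ and have zero mean. Apply Lemma~\ref{lem:sweep} with $S=\Lambda$ and $s=A\ell/b_-$, on a lattice with $L\ge4(b_+s+\ell)$. Each step raises the sum of the two coordinates by one. Hence $S^+$ is at lattice distance at least $(A-2)\ell$ from $\Lambda$.

By Lemma~\ref{lem:mix} and (ii), $\|\langle f|S^+\rangle\|\le CA^{-a/2}\|f\|$. Also $\epsilon^2=2\ell^2e^{-\kappa A\ell/(2b_-)}$. Fix $A$, independently of $\ell$, so large that both $CA^{-a/2}$ and $\epsilon$ are at most $1/4$. Equations~\eqref{eq:sweep} and~\eqref{eq:sector}, with $n_f\le\ell^2$, give
\begin{equation}
\tfrac12\|f\|\le\|f-U_sf\|\le C\ell^2\sqrt{\cE(f)} .
\end{equation}
This is Eq.~\eqref{eq:poincare}. Both sides are averages of local functions, so the inequality passes to the limit $L\to\infty$.

The Dirichlet form of the window dynamics is $\sum_{x\in\Lambda}\langle\Var(f|\Lambda\setminus\{x\})\rangle$. It is at least $\cE(f)$, because conditioning on fewer spins raises the mean variance. Hence $\tau(\ell)\le C\ell^4$. The two forms coincide when $f$ does not depend on the edge of $\Lambda$.

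For the lower bound we may assume $\ell\ge60$. Put $r=\lfloor\ell/10\rfloor$, and place two $r\times r$ boxes side by side at the center of $\Lambda$, at distance $r$. Let $X_i$ be the value of $m$ on the open cluster of box $i$ that crosses it in both directions, and let $X_i=0$ if there is none. Let $g_i$ be the average of $X_i$ over the bonds, given the spins.

Then $g_i$ depends only on box $i$, has zero mean, and obeys $|g_i|\le1$. Given the spins, $X_1$ and $X_2$ are independent. Thus $(q-1)\langle g_1,g_2\rangle$ is the probability that both clusters exist and are connected. By (i) and the FKG inequality, this is at least $c$.

Lemma~\ref{lem:smooth} involves only local operations and also holds on the infinite lattice. It gives a function $g$ of the interior of $\Lambda$, with zero mean, such that $\|g\|\ge\langle g,g_2\rangle\ge c$ and $\cE(g)\le C\ell^{-2}$. The variational principle yields $\tau(\ell)\ge c\ell^2$.
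\end{proof}

The exponent $4$ has a simple origin. One factor $\ell^2$ is the square of the time needed to sweep the window, and the other is its volume. No static exponent enters, so the bound is the same for the Ising and Potts models.

\subsection{Line magnetization}
\label{sec:line}

We return to heat-bath dynamics on the periodic lattice. Let $M_l$ be the sum of $m_x$ over the column $x_1=0$, as in Ref.~\cite{vatansever24}. Let $M_d$ be the sum over the closed diagonal $x_1+x_2\equiv0\pmod L$.

\begin{theorem}
\label{thm:line}
For $f=M_l$ or $f=M_d$, all $L$, and all $t\ge1$,
\begin{equation}
c\,L\chi_l(r_-)\le\MSD_f(t)\le C\,L\chi_l(r_+),
\label{eq:line}
\end{equation}
with $r_\pm$ as in Theorem~\ref{thm:bulk}. In addition, there is a constant $\theta_0>0$ such that, for all $L$,
\begin{equation}
\MSD_{M_d}(L^4)\ge\theta_0\,\MSD_{M_d}(\infty).
\label{eq:diag}
\end{equation}
\end{theorem}

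\begin{proof}
For Eq.~\eqref{eq:line} we repeat the proof of Theorem~\ref{thm:bulk}, noting that $\|f\|^2\le CL\chi_l(L)$ by (iii). Either line meets each strip in one segment of at most $4r$ sites, whose magnetization has variance at most $Cr\chi_l(r)$. The strips are conditionally independent, so Eq.~\eqref{eq:strips} becomes $\|f-\langle f|\Gamma_i\rangle\|^2\le CL\chi_l(r)$. For the lower bound, use at least $cL/r$ boxes centered on the line. Equation~\eqref{eq:box} then becomes
\begin{equation}
\|Q_Bf\|^2\ge c\,r\chi_l(r).
\label{eq:boxline}
\end{equation}
The other steps are unchanged.

For Eq.~\eqref{eq:diag} we may take $L$ large. Apply Lemma~\ref{lem:sweep} to $M_d$ with $s=L/(2b_+)$. The set $S^+$ consists of the diagonals $b_-s\le x_1+x_2\le L/2$. It misses a box $B$ centered on the line whose side is the largest odd integer below $b_-s/2$. This side is proportional to $L$, so Eq.~\eqref{eq:boxline} gives
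\begin{equation}
\|M_d-\langle M_d|S^+\rangle\|\ge\|Q_BM_d\|\ge c\|M_d\| .
\end{equation}
The error $\epsilon$ is exponentially small in $L$. For any $g$, Eqs.~\eqref{eq:sweep} and~\eqref{eq:sector} with $n_g\le L^2$ now yield
\begin{align}
c\|M_d\|&\le\|M_d-U_sM_d\|\nonumber\\
&\le2\|M_d-g\|+C\sqrt{L^4\,\cE(g)} .
\end{align}
Hence $K_{L^4}(M_d)\ge c\|M_d\|^2$. Since $\MSD_{M_d}(\infty)=2\|M_d\|^2$, Eq.~\eqref{eq:K} completes the proof.
\end{proof}

Because $\chi_l(r)\le r$, Eq.~\eqref{eq:line} gives $\MSD_f(t)/(Lt)\le Ct^{-1/2}$ for every $L$. This explains the value $z_1^{(l)}=0$ observed in Ref.~\cite{vatansever24}. With Eq.~\eqref{eq:static} we also obtain $0<\alpha^{(l)}\le11/30$ and $z_2^{(l)}\ge2$.

For the diagonal, define the second crossover time $\tau_2^{(d)}$ as the time at which the MSD reaches a fixed fraction $\theta\le\theta_0$ of its plateau. Then
\begin{equation}
L^{2-o(1)}\le\tau_2^{(d)}\le L^4 .
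\end{equation}

\section{Concluding Remarks}
\label{sec:summary}

We have proved bounds on the three dynamical regimes of the critical three-state Potts model and obtained an explicit limit on its critical slowing down. Table~\ref{tab:summary} sets the results beside the simulations.

\begin{table}[b]
\caption{\label{tab:summary}Exponents of the three-state Potts model. The ranges for $\alpha$ and $\alpha^{(l)}$, and the lower limits on $z_2$, $z_2^{(l)}$, and $z_2^{(d)}$, use Eq.~\eqref{eq:static}. The ranges hold whether or not an exact power law exists.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Exponent & Ref.~\cite{vatansever24} & This work\\
\hline
$z_1$ & $0.50(5)$ & $0$\\
$z_1^{(l)}$ & $0$ & $0$\\
$\alpha$ & $0.74(4)$ & $(0,13/15]$\\
$\alpha^{(l)}$ & $0.35(1)$ & $(0,11/30]$\\
$z_2$, $z_2^{(l)}$ & $2.17(1)$ & $[2,z_*]$\\
$z_2^{(d)}$ (diagonal line) & not measured & $[2,4]$\\
$z$ (gap of a window) & not measured & $[2,4]$\\
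\end{tabular}
\end{ruledtabular}
\end{table}

The three regimes described in Ref.~\cite{vatansever24} are confirmed, but the first crossover time does not grow with the system size. Equation~\eqref{eq:first} excludes every positive $z_1$. If one assumes a single power law in the intermediate regime, as that work does, its continuity relation reduces to $\alpha=\gamma/(\nu z_2)$. This is the form used for the Ising model in Ref.~\cite{zhong18}. With $z_2=2.17$ it gives $\alpha\approx0.80$. We have not proved the single-power assumption.

Two further limitations should be stated. First, the bound $4$ is proved for the gap of a window and for the diagonal line on the periodic lattice. It is not proved for $M$ or $M_l$ on the periodic lattice, or for boxes with frozen boundaries. The dynamic exponent is generally expected not to depend on the boundary conditions, and a proof of this would extend the bound to those cases. Second, the interval $[2,4]$ is far too wide to decide whether the Ising and three-state Potts models have the same $z_2$. They do share the exponent $z_1$, which vanishes for both.

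\begin{thebibliography}{99}

\bibitem{fisher74} M.E. Fisher, Rev. Mod. Phys. {\bf 46}, 597 (1974).

\bibitem{wu82} F.Y. Wu, Rev. Mod. Phys. {\bf 54}, 235 (1982).

\bibitem{hohenberg77} P.C. Hohenberg and B.I. Halperin, Rev. Mod. Phys. {\bf 49}, 435 (1977).

\bibitem{nightingale96} M.P. Nightingale and H.W.J. Bl\"ote, Phys. Rev. Lett. {\bf 76}, 4548 (1996).

\bibitem{liu23} Z. Liu, E. Vatansever, G.T. Barkema, and N.G. Fytas, Phys. Rev. E {\bf 108}, 034118 (2023).

\bibitem{vatansever24} E. Vatansever, G.T. Barkema, and N.G. Fytas, arXiv:2407.08198.

\bibitem{zhong18} W. Zhong, D. Panja, G.T. Barkema, and R.C. Ball, Phys. Rev. E {\bf 98}, 012124 (2018).

\bibitem{lubetzky12} E. Lubetzky and A. Sly, Commun. Math. Phys. {\bf 313}, 815 (2012).

\bibitem{gheissari18} R. Gheissari and E. Lubetzky, Commun. Pure Appl. Math. {\bf 71}, 994 (2018); see Theorem 1 and its corollary for arbitrary boundary conditions.

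\bibitem{masaoka24} R. Masaoka, T. Soejima, and H. Watanabe, arXiv:2406.06415.

\bibitem{masaoka25} R. Masaoka, T. Soejima, and H. Watanabe, arXiv:2502.09908.

\bibitem{edwards88} R.G. Edwards and A.D. Sokal, Phys. Rev. D {\bf 38}, 2009 (1988).

\bibitem{dst17} H. Duminil-Copin, V. Sidoravicius, and V. Tassion, Commun. Math. Phys. {\bf 349}, 47 (2017).

\bibitem{dmt21} H. Duminil-Copin, I. Manolescu, and V. Tassion, Probab. Theory Relat. Fields {\bf 181}, 401 (2021).

\bibitem{dm22} H. Duminil-Copin and I. Manolescu, Forum Math. Pi {\bf 10}, e23 (2022).

\bibitem{pei26} Y.R. Pei, arXiv:2612.12312.

\bibitem{ibragimov62} I.A. Ibragimov, Theory Probab. Appl. {\bf 7}, 349 (1962).

\bibitem{gosset16} D. Gosset and Y. Huang, Phys. Rev. Lett. {\bf 116}, 097202 (2016).

\bibitem{anshu16} A. Anshu, I. Arad, and T. Vidick, Phys. Rev. B {\bf 93}, 205142 (2016).

\bibitem{kunsch84} H.R. K\"unsch, Z. Wahrscheinlichkeitstheorie verw. Gebiete {\bf 66}, 407 (1984).

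\bibitem{godreche09} C. Godr\`eche and A.J. Bray, J. Stat. Mech. (2009) P12016.

\bibitem{borodin15} A. Borodin and A. Bufetov, arXiv:1509.05070.

\bibitem{nicoletti22} M. Nicoletti and L. Petrov, arXiv:2201.12497.

\bibitem{chen99} F. Chen, L. Lov\'asz, and I. Pak, in \textit{Proceedings of the 31st Annual ACM Symposium on Theory of Computing} (ACM, New York, 1999), p. 275.

\bibitem{lubetzky16} E. Lubetzky and A. Sly, J. Am. Math. Soc. {\bf 29}, 729 (2016).

\end{thebibliography}
\end{document}
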